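# Saturation of the binding energy of bosons interacting with a heavy quantum impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state energy of $N$ non-interacting bosons and a fixed impurity near a Feshbach resonance, for arbitrary $N$. In the two-channel model, the closed channel holds only one boson, which gives a known logarithmic correction to the energy $-NE_{\rm B}$ at fixed $N$. That expansion breaks down once $N$ is comparable to $L\simeq\log(a/|r_0|)$, where $a$ is the scattering length and $r_0$ the effective range. We show that the leading logarithms sum to $-NE_{\rm B}/(1+\pi N/L)$, and we obtain the next order in closed form. The result follows from matching upper and lower bounds whose errors are uniform in $N$. In particular, the energy saturates at $-(E_{\rm B}/\pi)\log(a/2r)$ with $r\simeq1.03|r_0|$.

## I. Introduction

Bosons that interact resonantly with an impurity generally form a ladder of Efimov states [1,2]. The ladder disappears when the impurity is infinitely heavy, but short-range physics still matters. In the two-channel description of a Feshbach resonance [3,4], a boson in the closed channel excludes all the others. Yoshida, Shi, Levinsen and Parish [5,6] found that this blockade changes the energy of $N$ bosons and the impurity to

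$$E_{N+1}\simeq\Big[-N+\frac{\pi N(N-1)}{\log a}\Big]E_{\rm B},\qquad a\to+\infty,\tag{1}$$

where $E_{\rm B}$ is the dimer binding energy. Equation (1) is an expansion at fixed $N$. It even becomes positive for $N\gtrsim(\log a)/\pi$, whereas the true energy cannot increase with $N$.

Much less is known about larger clusters. Shi *et al.* [6] gave an $N$-independent lower bound of order $-1/mr_0^2$, where $m$ is the boson mass. Near unitarity this scale exceeds $E_{\rm B}$ by a factor $(a/r_0)^2$. Quantum Monte Carlo calculations for hard-sphere bosons by Levinsen *et al.* [7] indicate that the energy saturates with $N$ and is not described by a quadratic expression. The binding of many repulsive bosons by a static well has been discussed in Refs. [8,9]. The two-channel model is also a nonrelativistic Lee model, for which Cacciapuoti *et al.* [10] recently proved criteria for the absence of binding and for the existence of a trimer. To our knowledge, neither the saturation energy nor the crossover towards it has been determined.

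In this paper we obtain both. Define

$$L=\log\frac ar,\qquad r=\frac{e^{(\pi-1)/2}}{2\sqrt2}\,|r_0|,\qquad x=\frac{\pi N}{L}.$$

We prove that, as $a/|r_0|\to+\infty$,

$$\boxed{\;E_{N+1}=-\frac{NE_{\rm B}}{1+x}\Big[1+\frac{F(x)+o(1)}{L}\Big],\;}\tag{2}$$

where the error $o(1)$ tends to zero **uniformly over all $N\ge1$**, and

$$F(x)=\frac{\pi/2+x\log(1+x)+\sqrt{1-x^2}\,\arccos x}{1+x}.\tag{3}$$

For $x>1$, the last term of the numerator is $-\sqrt{x^2-1}\,\operatorname{arccosh}x$. Since $F(0)=\pi$, Eq. (2) contains Eq. (1). Since $F(\infty)=-\log2$, it also gives

$$\lim_{N\to\infty}E_{N+1}=-\frac{E_{\rm B}}{\pi}\Big[\log\frac{a}{2r}+o(1)\Big].\tag{4}$$

The function $F$ is a Bogoliubov correction, analogous to the beyond-mean-field term of the two-dimensional Bose gas [11,12]. Our proof adapts several tools from the theory of Bose gases: completing a square with the pair wave function [12,13], separating the condensate at fixed particle number, and localizing the number of excitations [14]. We also use the pair-channel resolvent familiar from two-dimensional contact interactions [15]. The additional difficulties here are the exact blockade and the closing of the excitation gap as $N\to\infty$.

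The paper is organized as follows. Section II introduces the model and two comparison models, and Sec. III develops their Bogoliubov theory. Sections IV and V contain the upper and lower bounds, which we combine in Sec. VI. We conclude in Sec. VII.

## II. Effective models

### A. Two-channel model near unitarity

We use the bosonic Anderson form of the two-channel model [5]. Each boson has a one-body Hamiltonian $h$, which includes a closed-channel state created by $d^\dagger$. The blockade restricts us to states with $d^2\Psi=0$, which we call *admissible*. The energy $E_{N+1}$ is the infimum of $\langle\sum_i h_i\rangle$ over normalized admissible $N$-boson states. Higher partial waves do not couple to $d$ and can hold a boson at arbitrarily small energy, so $E_{N+2}\le E_{N+1}$.

We measure lengths in units of $a$ and energies in units of $1/2ma^2$, and set $\varepsilon=|r_0|/2a$ and $\phi=d/\sqrt\varepsilon$. Then $L=\log(\sqrt2/\varepsilon)+(1-\pi)/2$, and the two-body $T$ matrix of Ref. [5] is equivalent to

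$$\langle\phi|(h+s)^{-1}|\phi\rangle=\frac1{\varepsilon s+\sqrt s-1}.\tag{5}$$

Its pole gives $E_{\rm B}=\kappa_{\rm B}^2=1+O(\varepsilon)$.

It is useful to expand about a dimer of adjustable size. For $0<\kappa\le\kappa_{\rm B}$, let $\mu=1-\kappa-\varepsilon\kappa^2$ and $h_\kappa=h+\kappa^2+\mu|\phi\rangle\langle\phi|$. Equation (5) gives

$$\langle\phi|(h_\kappa+s)^{-1}|\phi\rangle=\frac1{\varepsilon s+\sqrt{s+\kappa^2}-\kappa}=\frac zs+\int\frac{d\nu(e)}{e+s},\tag{6}$$

where

$$z=\frac{2\kappa}{1+2\varepsilon\kappa},\qquad d\nu=\frac2\pi\,\frac{k^2\,dk}{k^2+(\kappa+\varepsilon e)^2},\qquad e=k^2+\kappa^2 .\tag{7}$$

Thus $h_\kappa$ has one zero mode $b_0$ and excited modes $b_k$ with energies $e_k$. In this basis,

$$H\equiv\sum_ih_i+\kappa^2N=T-\mu\phi^\dagger\phi,\qquad\phi=\sqrt z\,b_0+B.\tag{8}$$

Here $T=\sum_ke_kb_k^\dagger b_k$ and $B=\sum_k\eta_kb_k$, with $\eta_k$ real and $\sum_k\eta_k^2f(e_k)=\int f\,d\nu$. Sums over modes include integrals. We write $\mathcal N=\sum_kb_k^\dagger b_k$ for the number of excited bosons and set $Q=1+\mathcal N+B^\dagger B$.

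Unless stated otherwise, we fix $\kappa$ by

$$\mu=x\kappa,\qquad\text{so that}\qquad\kappa=\frac{1+O(\varepsilon)}{1+x}.\tag{9}$$

This choice is suggested by the Hartree energy $N(\kappa^2-2\kappa)+\pi N^2\kappa^2/L$, which has its minimum $-N/(1+x)$ at $\kappa=1/(1+x)$. Note that $\mu$ is of order $\min(1,N/L)$. Proving Eq. (2) therefore amounts to finding the energy up to $o(\mu)$.

### B. Models with an excitation gap

The gap $\kappa^2$ closes as $N\to\infty$. We therefore fix $0<\gamma<1/4$ and introduce two comparison models with the same $\phi$ and $\mu$.

In the *raised model*, each excited energy $e$ is replaced by $\max(e,\gamma)$. This gives an upper bound on $H$.

In the *lowered model*, all energies below $\gamma$ are set to zero, which gives a lower bound. Only one combination of the resulting zero modes enters $\phi$. We again call it $b_0$, and its weight is $z+\nu([0,\gamma))$. The other zero modes decouple but can absorb particles, so we must bound this model for every particle number.

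When $\kappa^2\ge\gamma$, both models coincide with the original one. In Secs. III–V, $z$ and $\nu$ refer to the comparison model under discussion. Constants $c,C>0$ are independent of $\varepsilon$ and $N$ but may depend on $\gamma$, and $\varepsilon$ is sufficiently small.

In both models $z\le3$, all excited energies are at least $\gamma$, and

$$\nu([0,E])\le C\sqrt E\qquad(E>0),\tag{10}$$

with $C=1$. Integrals over $\nu$ can thus be estimated by splitting them into dyadic energy shells. The central quantity is the pair propagator

$$\Pi(s)=\iint\frac{d\nu(e)\,d\nu(e')}{e+e'+s},\qquad\Pi\equiv\Pi(0).$$

The density in Eq. (7) is at most $(2/\pi)/(1+\varepsilon^2k^2)$, and it equals $2/\pi+O(k^{-2}+\varepsilon k)$ for $1\le k\le1/\varepsilon$. It follows that

$$\Pi=\frac{2L}\pi+O(1),\qquad\Pi(s)\ge\Pi-C\log(2+s),\qquad\frac1{\Pi(s)}\le C(1+\varepsilon^2s).\tag{11}$$

The last bound uses only the region $1/\varepsilon\le k,k'\le2/\varepsilon$. With the choice (9), the original and raised models satisfy

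$$zN=\mu\Pi+O(\mu).\tag{12}$$

### C. The pair channel

We treat the blockade with two inequalities, proved in Appendix A. The first holds for any set of bosonic modes obeying Eq. (10). For all vectors $\Psi$ and $\chi$,

$$|\langle\chi,B^2\Psi\rangle|^2\le2\,\langle\Psi,T\Psi\rangle\,\langle\chi,(\Pi+C\mathcal N)\chi\rangle,\tag{13}$$

where $C$ depends only on the constant in Eq. (10).

The second bounds the cost of making a state admissible. For $s>0$ and any $(N-2)$-boson vector $\xi$ for which the right-hand side below is finite, there is an $N$-boson vector $\delta$ such that

$$\phi^2\delta=\xi,\qquad\langle\delta,(T+s)\delta\rangle\le\tfrac12\langle\xi,\Pi(T+s)^{-1}\xi\rangle.\tag{14}$$

## III. Bogoliubov theory

### A. Quasiparticles

On the Fock space of the excited modes, consider

$$H_{\rm Bog}=T+\mu B^\dagger B+\frac\mu2\big(B^2+B^{\dagger2}\big).\tag{15}$$

The pairing term has rank one. Its norm relative to the positive one-body operator $e+\mu|\eta\rangle\langle\eta|$ is less than one. Under these conditions the Hamiltonian is diagonalized by a unitary Bogoliubov transformation [16,17]. Explicitly, $b=\mathcal U\beta+\mathcal V\beta^\dagger$, where

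$$\omega^2=e^2+2\mu\,e^{1/2}|\eta\rangle\langle\eta|e^{1/2},\qquad\mathcal U\pm\mathcal V=e^{\pm1/2}\omega^{\mp1/2}.$$

We then have $H_{\rm Bog}=E_{\rm Bog}+\mathcal H$, with $\mathcal H=\sum\omega\beta^\dagger\beta$, $\omega\ge\gamma$ and $E_{\rm Bog}=\frac12\operatorname{tr}(\omega-e-\mu|\eta\rangle\langle\eta|)$. Using $\operatorname{tr}(\omega-e)=\pi^{-1}\int_0^\infty\log\det[(\omega^2+y^2)/(e^2+y^2)]\,dy$, we obtain

$$E_{\rm Bog}=\frac1{2\pi}\int_0^\infty\big[\log(1+2\mu S)-2\mu S\big]dy,\qquad S(y)=\int\frac{e\,d\nu(e)}{e^2+y^2}.\tag{16}$$

Equation (10) gives $S(y)\le C(1+y)^{-1/2}$. If $S_\sigma$ is defined in the same way from a second measure $\sigma$, an elementary integral over $y$ gives

$$\iint\frac{d\nu(e)\,d\sigma(\omega)}{e+\omega}=\frac2\pi\int_0^\infty S\,S_\sigma\,dy.\tag{17}$$

Taking $\sigma=\nu$ and expanding the logarithm, we find

$$E_{\rm Bog}=-\tfrac12\mu^2\Pi+O(\mu^3).\tag{18}$$

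We also need estimates that are uniform in $\varepsilon$. Write $B=\beta(u)+\beta^\dagger(v)$, where $\beta(u)=\sum_ju_j\beta_j$. Let $\sigma$ be the spectral measure of $\omega$ in the vector $w=u+v=\omega^{-1/2}e^{1/2}\eta$. The rank-one resolvent formula gives

$$S_\sigma=\frac{S}{1+2\mu S}.\tag{19}$$

Since $\sigma([E/2,E])\le CE\,S_\sigma(E)$, the measure $\sigma$ also obeys Eq. (10).

Next, the formula for $\mathcal V$ implies $e\mathcal V+\mathcal V\omega=-\mu|\eta\rangle\langle w|$. Hence

$$\mathcal V(k,\omega)=-\frac{\mu\,\eta_k\,w(\omega)}{e_k+\omega},\qquad v=-\mu G(\omega)w,\qquad u=[1+\mu G(\omega)]w,\tag{20}$$

where $G(\omega)=\int d\nu/(e+\omega)\le C\omega^{-1/2}$. Together with Eqs. (17) and (19), this yields

$$\|\mathcal V\|_{\rm HS}+\|v\|\le C\mu,\qquad\langle u,v\rangle=-\mu\Pi+O(\mu^2),\qquad\Pi_u=\Pi+O(1).\tag{21}$$

Here HS denotes the Hilbert–Schmidt norm, and $\Pi_u$ is the pair propagator built from the spectral measure of $u$. That measure obeys Eq. (10) as well. The first bound also implies $\sum\beta^\dagger\beta\le C(\mathcal N+1)$.

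### B. Relation to the $N$-boson problem

An $N$-boson state can be identified with a vector in the excitation Fock space with $\mathcal N\le N$ [14]. With $n_0=N-\mathcal N$, we have $\phi=\sqrt{zn_0}+B$ and

$$\phi^2=z\sqrt{n_0(n_0-1)}+2\sqrt{z(n_0-1)}\,B+B^2.\tag{22}$$

We now add $\mu\operatorname{Re}\langle\phi^2\rangle$ to the energy, taking the scalar product in the excitation Fock space. This term vanishes for admissible states, and it cancels the large terms in $-\mu\phi^\dagger\phi$. For every $N$-boson vector, admissible or not,

$$\langle H\rangle+\mu\operatorname{Re}\langle\phi^2\rangle=\big\langle E_*+\mathcal H-2\mu B^\dagger B\big\rangle+O\big(\mu N^{-1/2}\langle Q\rangle\big),\tag{23}$$

where

$$E_*=E_{\rm Bog}-\mu z/2.$$

The error estimate follows from the Cauchy–Schwarz inequality and

$$\Big|\sqrt{n_0(n_0-1)}-n_0+\tfrac12\Big|\le\frac1{n_0+1},\qquad\big(\sqrt{n_0}-\sqrt{n_0-1}\big)^2\le\frac2{n_0+1},\qquad\frac1{n_0+1}\le\frac{\mathcal N+1}{N+1}.$$

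The next two sections show that the blockade costs a quasiparticle energy which exactly compensates the term $-2\mu B^\dagger B$. The energy is then $E_*$.

## IV. Upper bound

### A. Few bosons

Let $N\le L^{1/5}$. Here we take $\kappa=\kappa_{\rm B}$, so that $\mu=0$ and $H=T$. Let $\Phi$ be the normalized state with all bosons in the zero mode. Equation (14), with $\xi=\phi^2\Phi$ and $s=1$, gives an admissible state $\Phi-\delta$ with

$$\langle\delta,(T+1)\delta\rangle\le\Delta\equiv\frac{z^2N(N-1)}{2\Pi(1)}=\frac{\pi N(N-1)}L\big[1+O(L^{-1})\big].$$

Since $T\Phi=0$ and $\|\delta\|^2\le\Delta$, we obtain

$$E_{N+1}\le-NE_{\rm B}+\frac\Delta{(1-\sqrt\Delta)^2}=-N+\frac{\pi N(N-1)}L+o(N/L).\tag{24}$$

This is the upper bound in Eq. (2) for this range of $N$.

### B. Many bosons

Now let $L^{1/5}\le N\le L^3$. We use the raised model and set $\alpha=\sqrt{zN}$. Let $\Phi_0$ be the quasiparticle vacuum, and let $\Phi$ be its part with $\mathcal N\le N$.

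By Eq. (20), $b_k\Phi_0=\beta^\dagger(\mathcal V_k)\Phi_0$, where $\mathcal V_k=\mathcal V(k,\cdot)$ satisfies

$$\|\mathcal V_k\|^2\le C\eta_k^2e_k^{-3/2},\qquad|\langle u,\mathcal V_k\rangle|^2\le C\eta_k^2/e_k.$$

Wick's theorem and Eq. (21) then give $\langle\mathcal N^j\rangle\le C_j$ and $\langle T\mathcal N^j\rangle\le C_jL$ in the state $\Phi_0$, for every $j$. Hence the expectation of $T+\mathcal N$ in $\Phi_0-\Phi$ is smaller than any power of $1/L$.

Consider the violation of the blockade, $\xi=\phi^2\Phi$. It is the part with $\mathcal N\le N-2$ of the expression (22) applied to $\Phi_0$. We have

$$B\Phi_0=\beta^\dagger(v)\Phi_0,\qquad B^2\Phi_0=\big[\langle u,v\rangle+\beta^\dagger(v)^2\big]\Phi_0 .$$

By Eqs. (12) and (21), $\alpha^2+\langle u,v\rangle=O(1)$. The two square-root coefficients in Eq. (22) differ from $\alpha^2$ and $2\alpha$ by $O(\mathcal N+1)$. Therefore

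$$\|\xi\|\le2\alpha\|v\|+C,\qquad\|b_k\xi\|^2\le CL^2\eta_k^2/e_k.\tag{25}$$

The second bound follows by commuting $b_k$ to the right and using the estimates on $\mathcal V_k$.

We remove $\xi$ by means of Eq. (14), with $s=L^8$. This large value makes $\delta$ very small in norm, while changing $\Pi$ only by $O(\log L)$. From Eq. (11),

$$\Pi(T+s)^{-1}\le\Pi(2s)^{-1}+C\big[\min(1,T/s)+\varepsilon^2T\big].$$

The function in brackets is subadditive. By Eq. (25), its expectation in $\xi$ is at most

$$CL^2\int\frac{d\nu}e\big[\min(1,e/s)+\varepsilon^2e\big]\le CL^2(s^{-1/2}+\varepsilon)\le CL^{-2}.$$

Using $\alpha^2/\Pi=\mu[1+O(1/L)]$, we conclude that

$$\langle\delta,(T+s)\delta\rangle\le2\mu\|v\|^2+C\mu L^{-1/5}.\tag{26}$$

It remains to evaluate the energy of the admissible state $\Psi=\Phi-\delta$. For $0<\vartheta<1$, splitting $B$ at the energy $\vartheta^{-2}$ gives $B^\dagger B\le C\vartheta T+C\mathcal N/\vartheta$. Combining this with Eqs. (13) and (18), we find

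$$\mathcal H\le(1+C\vartheta)T+C(L+\mathcal N)/\vartheta .$$

We take $\vartheta=L^{-2}$. On $\delta$ we have $\mathcal N\le L^3$, so that

$$\langle\delta,\mathcal H\delta\rangle\le(1+CL^{-2})\langle\delta,(T+s)\delta\rangle,\qquad\langle\delta,Q\delta\rangle\le CL^{-2}.$$

Since $\mathcal H\Phi_0=0$, the normalized state $\Psi$ satisfies

$$\langle\mathcal H\rangle\le2\mu\|v\|^2+C\mu L^{-1/5},\qquad\langle B^\dagger B\rangle=\|v\|^2+O(1/L),\qquad\langle Q\rangle\le C.$$

The terms $2\mu\|v\|^2$ cancel in Eq. (23), and we arrive at

$$E_{N+1}+\kappa^2N\le E_*+C\mu L^{-1/10}.\tag{27}$$

For $N\ge L^3$, the right-hand side of Eq. (2) varies by only $o(1)$. The upper bound in that range thus follows from the monotonicity of $E_{N+1}$.

## V. Lower bound

We now use the lowered model. The parameters $\kappa$ and $\mu$ remain those of Eq. (9), but the number of particles is left free.

### A. Condensation

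We first derive a coarser bound, which also controls the number of excitations. Split $\phi=A+B_>$, where $A$ contains the zero mode and all modes with $e<\lambda$. Split $T=T_<+T_>$ accordingly, and set $\zeta=[A,A^\dagger]$ and $n=A^\dagger A$. With $x_0$ a small constant, we distinguish two cases:

(i) If $x\le x_0$, the model is unmodified and we take $\lambda=\kappa^2$. Then $A=\sqrt z\,b_0$ and $\zeta=z$.

(ii) If $x\ge x_0$, we take $\lambda$ to be a large numerical constant.

In both cases $\mu/\sqrt\lambda$ is as small as we wish. Up to Eq. (30), the constants $C$ do not depend on $\gamma$, $x_0$ or $\lambda$.

We set aside a part of the kinetic energy,

$$\Theta=\sum_{e_k\ge\lambda}\theta(e_k)\,e_k\,b_k^\dagger b_k,\qquad\theta(e)=\tfrac12(\lambda/e)^{1/4}.$$

By Eq. (10) and the Cauchy–Schwarz inequality,

$$\mathcal N_>\le2\Theta/\lambda,\qquad B_>^\dagger B_>\le C\lambda^{-1/2}\Theta.\tag{28}$$

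The remaining energies $(1-\theta)e$ of the high modes obey Eq. (10). Because $\theta$ decays as a power, their pair propagator is at most $\Pi+C\equiv1/g$. Define

$$\rho=\mu/g,\qquad R=8(\rho+\zeta),\qquad f(n)=g\min(1,R/n),\qquad Y=A^2f(n).$$

We have $g\zeta\le C\mu$. In case (i) this follows from Eq. (12), and in case (ii) from $g\to0$. Thus $\|Y\|\le gR\le C\mu$. The operator $Y$ commutes with all high-mode operators.

We add $\operatorname{Re}\langle Y\Psi,\phi^2\Psi\rangle$ to the energy and expand $\phi^2=A^2+2AB_>+B_>^2$. For the last term, Eq. (13) gives

$$\operatorname{Re}\langle Y\Psi,B_>^2\Psi\rangle\ge-\Big\langle T_>-\Theta+\frac{Y^\dagger Y}{2g}+C\mu^2\mathcal N_>\Big\rangle.$$

The terms linear in $B_>$, including those from $-\mu\phi^\dagger\phi$, add up to $2\operatorname{Re}\langle J\Psi,B_>\Psi\rangle$, where

$$J=A^\dagger Y-\mu A=A[(n-\zeta)f-\mu].$$

By Eq. (28), they are bounded below by $-\langle\Theta/4+C\lambda^{-1/2}J^\dagger J\rangle$. The terms $\mu B_>^\dagger B_>$ and $C\mu^2\mathcal N_>$ together are at most $\Theta/4$. Hence, for every $\Psi$,

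$$\langle H\rangle+\operatorname{Re}\langle Y\Psi,\phi^2\Psi\rangle\ge\big\langle T_<+\tfrac12\Theta+V(n)\big\rangle,\tag{29}$$

with

$$V(n)=-\mu n+n(n-\zeta)\Big(f-\frac{f^2}{2g}\Big)-C\lambda^{-1/2}n\big[(n-\zeta)f-\mu\big]^2.$$

For $n>R$, we have $f-f^2/2g\ge gR/2n$ and $n-\zeta\ge7n/8$, so that $V\ge2\mu n$. For $n\le R$, we set $t=n-\rho-\zeta$ and find

$$V\ge-\frac{\mu^2}{2g}-\frac{\mu\zeta}2+\frac g2\,t(t+\zeta)-C\mu\lambda^{-1/2}g\,t^2.$$

In case (i), the eigenvalues of $n$ are $zj$ with $j$ an integer, and Eq. (12) gives $t=z(j-N-1)+O(\mu)$. The sum of the last two terms is $O(g\mu)=O(\mu^2)$ for $j=N$ and $j=N+1$, and it is positive otherwise. Using Eq. (18), we obtain

$$E_{N+1}+\kappa^2N\ge E_*-C\mu^2\ge E_*-Cx_0\mu\qquad(x\le x_0).\tag{30}$$

From now on we consider case (ii) and allow constants to depend on $x_0$. The last two terms are at least $gt^2/4-Cg$. Moreover, $g(n-\rho)^2\ge\mu(\sqrt n-\sqrt\rho)^2$ and $T_<+\Theta/2\ge c(\mathcal N+B^\dagger B)$. Equation (29) therefore becomes

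$$\langle H\rangle+\operatorname{Re}\langle Y\Psi,\phi^2\Psi\rangle\ge\big\langle E_*-C+c\,Q+c(\sqrt n-\sqrt\rho)^2\big\rangle.\tag{31}$$

### B. Second order

Let $\Psi$ be a normalized admissible state of $N'$ bosons, and set $\alpha=\sqrt{zN'}$. We may assume $\langle H\rangle\le E_*+1$, since otherwise there is nothing to prove.

Equation (31) gives $\langle Q\rangle\le C$ and $\|A\Psi\|=\sqrt\rho+O(1)$. The bound on $Q$ in turn gives $\|A\Psi\|=\alpha+O(1)$. Consequently,

$$\alpha=\sqrt{\mu\Pi}+O(1),\qquad N'\ge cL,\qquad\tau\equiv\frac{\alpha^2-\mu\Pi}{2\alpha}=O(1).\tag{32}$$

We first remove the components with many excitations. Let $P$ project on $M-1\le\mathcal N\le M+2$. Averaging over the integers $M\in[L^{3/4},2L^{3/4}]$ and using $\langle Q\rangle\le C$, we can choose $M$ such that

$$\|P\Psi\|\le C/M,\qquad\|BP\Psi\|\le C/\sqrt M.$$

Write $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ has $\mathcal N\le M$ and $\Psi_2$ has $\mathcal N>M$. The matrix element of $H$ between these parts is $O(\alpha M^{-3/2})=O(L^{-5/8})$. The vector $\xi=\phi^2\Psi_1=-\phi^2\Psi_2$ has components only at $\mathcal N=M-1$ and $\mathcal N=M$. By Eq. (22),

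$$\|\xi\|\le C\big(\alpha^2/M+\alpha/\sqrt M\big)\le CL^{1/4}.$$

Since $\|\Psi_2\|\le C/\sqrt M$, we have $|\langle Y\Psi_2,\xi\rangle|\le CL^{-1/8}$. Applying Eq. (31) to $\Psi_2$, on which $Q>M$, gives

$$\langle\Psi_2,(H-E_*)\Psi_2\rangle\ge-CL^{-1/8}.\tag{33}$$

For the other part, $|\langle\Psi_1,\xi\rangle|\le\|P\Psi\|\,\|\xi\|\le CL^{-1/2}$. Equation (23) then gives

$$\langle\Psi_1,(H-E_*)\Psi_1\rangle=\langle\mathcal H-2\mu B^\dagger B\rangle_1+O(L^{-1/2}),\tag{34}$$

where the subscript denotes the expectation in $\Psi_1$. Together with Eq. (33), this shows that $\langle\mathcal H\rangle_1\le C$.

To absorb the offset $\tau$, we displace the quasiparticles: $\tilde\beta=\beta+2\mu\tau\,\omega^{-1}w$. Their Hamiltonian is

$$\tilde{\mathcal H}\equiv\sum\omega\tilde\beta^\dagger\tilde\beta=\mathcal H+2\mu\tau(B+B^\dagger)+4\mu^2\tau^2S_\sigma(0).$$

Equation (19) implies $S_\sigma(0)\le1/2\mu$. With $\chi=(B+\tau)\Psi_1$, we therefore have

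$$\langle\mathcal H-2\mu B^\dagger B\rangle_1\ge\langle\tilde{\mathcal H}\rangle_1-2\mu\|\chi\|^2.\tag{35}$$

Both $\langle\tilde{\mathcal H}\rangle_1$ and $\|\chi\|$ are $O(1)$. The displacement has bounded norm, so $\sum\tilde\beta^\dagger\tilde\beta\le C(\mathcal N+1)$.

We now use the blockade. We have $B=\tilde\beta(u)+\tilde\beta^\dagger(v)+O(1)$, where the last term is a number. The vectors $\tilde\beta(u)\Psi_1$ and $\tilde\beta^\dagger(v)\Psi_1$ have bounded norm because $\langle Q\rangle_1\le C$, and they contain at most $M+1$ excitations. A further factor $\tilde\beta^\dagger(v)$ thus increases their norms by at most $C\sqrt M$. Normal ordering $B^2$ and using Eq. (21), we find, in norm,

$$B^2\Psi_1=\big[\tilde\beta(u)^2-\mu\Pi\big]\Psi_1+O(\sqrt M).$$

On the other hand, Eq. (22) and the bound on $\xi$ give

$$(\alpha^2+2\alpha B+B^2)\Psi_1=O(\sqrt M).$$

Combining these two relations yields

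$$\tilde\beta(u)^2\Psi_1=-2\alpha\chi+O(\sqrt M).\tag{36}$$

Finally, we apply Eq. (13) to the modes $\tilde\beta$. The vector $\chi$ contains at most $M$ excitations, so Eqs. (21) and (36) give

$$2(\Pi+CM)\,\langle\tilde{\mathcal H}\rangle_1\ge4\alpha^2\|\chi\|^2-C\alpha\sqrt M.$$

By Eq. (32), $\langle\tilde{\mathcal H}\rangle_1\ge2\mu\|\chi\|^2-CL^{-1/8}$. Inserting this into Eqs. (33)–(35), we obtain $\langle H\rangle\ge E_*-CL^{-1/8}$ for every $N'$. Therefore

$$E_{N+1}+\kappa^2N\ge E_*-CL^{-1/8}\qquad(x\ge x_0).\tag{37}$$

## VI. Asymptotic energy for an arbitrary number of bosons

We first remove the auxiliary gap. In all three models, $z+\nu([0,\infty))=1/\varepsilon$ and $\int_0^\infty S\,dy=\frac\pi2\nu([0,\infty))$. Equation (16) then gives

$$E_*=-\frac\mu{2\varepsilon}+\frac1{2\pi}\int_0^\infty\log(1+2\mu S)\,dy.$$

Raising or lowering the energies changes $S$ by a function whose absolute integral is at most $\pi\sqrt\gamma$. Thus $E_*$ changes by at most $\mu\sqrt\gamma$.

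For the original model, we evaluate Eq. (16) in Appendix B. Uniformly in $N$, the result is

$$E_{\rm Bog}=-\frac{\mu^2}\pi\Big[L-\log\kappa-\frac\pi{2x}+\frac{\sqrt{1-x^2}}x\arccos x+O(\varepsilon^{1/4})\Big].\tag{38}$$

Substituting Eq. (9) and $z=2\kappa[1+O(\varepsilon)]$, we find

$$-\kappa^2N+E_*=-\frac N{1+x}-\frac{x\,F(x)}{\pi(1+x)}+o(\mu).\tag{39}$$

By Eqs. (24), (27), (30) and (37), and monotonicity for $N\ge L^3$, the energy $E_{N+1}$ differs from this expression by at most

$$\mu\big[\sqrt\gamma+Cx_0+o(1)\big].$$

Here $C$ is a numerical constant, and $o(1)$ is uniform in $N$ at fixed $\gamma$ and $x_0$. Letting first $\varepsilon\to0$ and then $\gamma,x_0\to0$ proves Eq. (2). Because the error is uniform, we may take $N\to\infty$ at fixed $\varepsilon$, which proves Eq. (4).

For $N\ll L$, Eq. (2) becomes

$$\frac{E_{N+1}}{E_{\rm B}}=-N+\frac{\pi N(N-1)}L+O(N^3/L^2)+o(N/L).$$

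This establishes Eq. (1) for the two-channel model and identifies its range of validity. At $N\simeq L/\pi$, the cluster already has half of the saturation energy, to leading order.

The exact trimer solution of Ref. [5] provides a further check, which goes beyond the accuracy proved here. Its expansion near unitarity is

$$\frac{E_3}{E_{\rm B}}=-2+\frac{2\pi}{L}-\frac{2\pi(\pi-1)}{L^2}+\cdots.$$

Formally expanding Eq. (2) at fixed $N$ gives $-\pi^2N^3+\pi(1+2\pi)N^2$ at order $L^{-2}$. A term linear in $N$ is left undetermined, and the condition $E_2=-E_{\rm B}$ fixes it to be $-\pi(1+\pi)N$. At $N=2$ the three terms sum to $-2\pi(\pi-1)$, in agreement with the exact solution.

## VII. Conclusions and outlook

We have obtained the first two orders of the energy of a fixed two-channel impurity with any number of bosons, near unitarity. The logarithmic correction of Refs. [5,6] is the first term of a geometric series in $\pi N/L$. Its sum, together with the Bogoliubov correction $F$, connects the few-body regime to the zero-density limit of the Bose polaron. In that limit the binding energy exceeds the dimer energy by only a logarithmic factor, and we have determined both its coefficient and the length inside the logarithm.

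The expansion parameter is $1/L$, so quantitative use of Eq. (2) requires a very large ratio $a/|r_0|$. We have not estimated how fast the remaining error vanishes. Our bounds concern the bottom of the spectrum and do not address the excited states.

The universality found in Refs. [5–7] suggests that Eq. (2) also holds for other forms of short-range repulsion, with a suitable length $r$. The mapping of Ref. [6] similarly suggests that it holds near the atom-dimer resonance, with the dimer acting as the impurity. Neither extension is proved here. The first could be tested by Monte Carlo calculations like those of Ref. [7], where a single fitted length would have to describe all particle numbers.

## Appendix A: Estimates in the pair channel

To prove Eq. (13), let $K_{kq}=\eta_k\eta_q/(e_k+e_q)$. Then $B^2=2\sum_ke_k(Kb)_kb_k$, and the Cauchy–Schwarz inequality gives

$$|\langle\chi,B^2\Psi\rangle|^2\le4\langle\Psi,T\Psi\rangle\sum_ke_k\|(Kb^\dagger)_k\chi\|^2 .$$

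After normal ordering, the last sum is the expectation in $\chi$ of

$$\operatorname{tr}(KeK)+\sum_{q,q'}(KeK)_{qq'}b_q^\dagger b_{q'} .$$

By symmetry, the trace equals $\Pi/2$. By Eq. (10), the block of $e^{1/2}K$ between the shells $e\sim2^i$ and $e\sim2^j$ has norm at most

$$C\,2^{3i/4+j/4-\max(i,j)}\le C\,2^{-|i-j|/4}.$$

Summing over $i-j$ shows that $\|KeK\|\le C$, which proves Eq. (13).

To prove Eq. (14), note that $\phi\,e^{-tT/2}=e^{-tT/2}\phi_t$, where $\phi_t=\sqrt z\,b_0+\sum_ke^{-te_k/2}\eta_kb_k$. Since $\phi_t$ is a multiple of a single annihilation operator,

$$\phi_t^2\phi_t^{\dagger2}\ge2[\phi_t,\phi_t^\dagger]^2\ge2\Big(\sum_k\eta_k^2e^{-te_k}\Big)^2.$$

Using $(T+s)^{-1}=\int_0^\infty e^{-t(T+s)}dt$, we obtain

$$\phi^2(T+s)^{-1}\phi^{\dagger2}\ge2\Pi(T+s).$$

Let $\mathcal D=\phi^2(T+s)^{-1/2}$. For every $\chi$, it follows that

$$|\langle\xi,\chi\rangle|^2\le\tfrac12\langle\xi,\Pi(T+s)^{-1}\xi\rangle\,\|\mathcal D^\dagger\chi\|^2.$$

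The Riesz representation theorem then gives a vector $\psi$ with $\mathcal D\psi=\xi$ and $\|\psi\|^2\le\frac12\langle\xi,\Pi(T+s)^{-1}\xi\rangle$. The vector $\delta=(T+s)^{-1/2}\psi$ satisfies Eq. (14).

## Appendix B: Evaluation of the Bogoliubov energy

The pole in Eq. (6) is purely imaginary at $s=iy$. Hence

$$S(y)=\frac{\operatorname{Re}D}{|D+i\varepsilon y|^2},\qquad D=\sqrt{\kappa^2+iy}-\kappa.$$

Set $p=\operatorname{Re}\sqrt{\kappa^2+iy}$, so that $y=2p\sqrt{p^2-\kappa^2}$ and $\operatorname{Re}(1/D)=1/2p$. We split the integral in Eq. (16) at $p=p_0\equiv\varepsilon^{-1/4}$.

For $p<p_0$, the bound $|D|\ge y/(2+\sqrt y)$ gives $S=[1+O(\varepsilon p_0)]/2p$. The integrand is thus $\log(1+\mu/p)-\mu/p$, up to a relative error $O(\varepsilon p_0)$. Integration by parts turns this part of the integral into $-\mu^2[1+2I+O(1/p_0)]$, where

$$I=\int_\kappa^{p_0}\frac{\sqrt{p^2-\kappa^2}}{p(p+\mu)}\,dp=\log\frac{2p_0}\kappa-\frac\pi{2x}+\frac{\sqrt{1-x^2}}x\arccos x+O(1/p_0).$$

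To evaluate $I$, we substituted $p=\kappa\cosh t$ and used $x=\mu/\kappa$ together with

$$\frac{p^2-\kappa^2}{p(p+\mu)}=1-\frac{\kappa^2}{\mu p}+\frac{\kappa^2-\mu^2}{\mu(p+\mu)}.$$

For $p>p_0$, set $y=2q^2$. Then

$$S=\frac{1+O(1/q)}{q\,[1+(1+2\varepsilon q)^2]},$$

and the integrand is $-2\mu^2S^2[1+O(1/q)]$. With $t=2\varepsilon q$, this part of the integral is $-2\mu^2[I'+O(1/p_0)]$, where

$$I'=\int_{2\varepsilon p_0}^\infty\frac{4\,dt}{t\,(t^2+2t+2)^2}=\log\frac1{\sqrt2\,\varepsilon p_0}-\frac\pi2+O(\varepsilon p_0).$$

Thus $E_{\rm Bog}=-(\mu^2/\pi)\big[\tfrac12+I+I'+O(\varepsilon^{1/4})\big]$. The splitting point $p_0$ cancels, and we obtain Eq. (38).
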